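\documentclass[12pt]{article}
\usepackage{amsmath,amsfonts,latexsym,amsthm,amssymb}
\newcommand{\F}{\mathbf F_q}
\newcommand{\K}{\overline{K}_c}
\newtheorem{lem}{Lemma}
\newtheorem{teo}{Theorem}
\begin{document}
\pagestyle{plain}
\title{Regular Singularity for $\F$-Linear Differential Equations:
A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of Kochubei's theorem on systems with Carlitz
derivatives having a regular singularity. The system is read as the
functional equation $u(xt)=\Phi (u(t))$, and convergence of the
series linearizing $\Phi$ follows from one ultrametric inequality.
No normal form of a matrix and no estimate of denominators is needed.
The model equation is solved by a substitution, which yields the
known properties of its solutions without Carlitz expansions.
\end{abstract}

\section{INTRODUCTION}

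\medskip
Fix a power $q$ of a prime $p$. We work over the field $K=\F ((x))$,
with the absolute value normalized by $|x|=q^{-1}$, and write
$O=\F [[x]]$. The completed algebraic closure of $K$ is denoted by
$\K$. For a matrix $w$ over $\K$, let $|w|$ be the largest absolute
value of its entries, and let $\tau (w)$ be obtained by raising every
entry to the power $q$. The map $\tau$ is $\F$-linear and respects
products, and
$$
|v+w|\le \max (|v|,|w|),\quad |vw|\le |v|\,|w|,\quad
|\tau^k(w)|=|w|^{q^k}.
$$
We put $[k]=x^{q^k}-x$. The Carlitz derivative $du$ of an
$\F$-linear function $u$ is determined by
\begin{equation}\label{der}
(\tau du)(t)=u(xt)-xu(t).
\end{equation}
By a solution of an equation we always mean a continuous
$\F$-linear one.

Over $\mathbb C$, a system $\zeta y'=(B+B_1\zeta +\cdots )y$ with
non-resonant $B$ is reduced by a holomorphic transformation to the
model system $\zeta y'=By$. Kochubei \cite{K2}, continuing
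\cite{K1}, found the corresponding fact for the system
\begin{equation}\label{sys}
\tau du=P(\tau )u,\qquad
P(\tau )z=\sum\limits_{k=0}^\infty \pi_k\tau^k(z),
\end{equation}
where the matrices $\pi_k\in M_m(\K )$ are bounded and $|\pi_0|<1$.
His main result \cite[Theorem 2]{K2} says that, under a non-resonance
condition on $\pi_0$, the system is solved near the origin by
$u=W\circ g$, where $\tau dg=\pi_0g$ and $W$ is a convergent
$\F$-linear power series tangent to the identity. The survey
\cite{K3} restates the theorem and refers to \cite{K2} for the proof;
we know of no other proof.

The coefficients of $W$ are given by a recursion, and the difficulty
is convergence. In \cite{K2} the matrix $\pi_0$ is brought to its
Jordan form, and the recursion is conjugated by Frobenius twists of
the transition matrix and split into blocks. Each block is ordered
into a triangular system, and the determinants of these systems are
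bounded from below uniformly. We keep the recursion and dispense with
all of these steps. The reason is that non-resonance makes
$A=xI_m+\pi_0$ invertible, while $\tau^k(A)\to 0$. Hence, apart from
finitely many steps, which cannot affect convergence, the left-hand
side of the recursion is dominated by multiplication by the single
matrix $A$. The argument does not even require the $\pi_k$ to be
bounded.

The ingredients have earlier sources. Written in terms of $A$, the
equation for $W$ is the Schr\"oder--Poincar\'e linearization
equation. For nilpotent $\pi_0$ it is the equation for the
exponential of a $t$-module (Anderson \cite{A}), whose convergence at
finite places is treated by Rosen \cite{Ro} and Dimitrov \cite{D}.
Treating finitely many terms algebraically and the rest by
contraction is the classical method of Poincar\'e and Dulac; for
ultrametric fields see Lindahl and Zieve \cite{LZ} in one variable
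and Ruggiero \cite{Ru} in several. The general linearization theorem
does not apply as it stands, since it excludes resonances which are
allowed here, such as the one between the eigenvalues $x$ and
$x^{q+1}$ of $A$. Finally, an induction whose constant absorbs an
initial segment of coefficients was used for non-singular equations
in \cite[Theorem 1]{K1}. None of these results is assumed below.

In Section 2 we solve the model equation and reprove
\cite[Theorem 1]{K2}, whose original proof relies on Carlitz
polynomials, Yang's criterion of local analyticity, and the theory of
analytic elements. Section 3 contains the proof of the main theorem,
which can be read independently. The results of \cite{K2} on Euler
type equations and discontinuous solutions are not considered here.

\section{THE MODEL EQUATION}

\medskip
Let $\lambda \in M_m(\K )$, $|\lambda |<1$, and put $A=xI_m+\lambda$,
so that $|A|<1$. By (\ref{der}), the equation $\tau dg=\lambda g$
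means that
\begin{equation}\label{model}
g(xt)=Ag(t).
\end{equation}
For $t=\sum_{n\ge 0}\xi_nx^n\in O$, $\xi_n\in \F$, we write
$t(A)=\sum_{n\ge 0}\xi_nA^n$.

\begin{lem}
For each matrix $c$ with $m$ rows, $g(t)=t(A)c$ is the unique
solution of {\rm (\ref{model})} on $O$ with $g(1)=c$.
\end{lem}

{\it Proof}. This function is $\F$-linear and satisfies
(\ref{model}). It is continuous, because $|g(t)|\le |A|^n|c|$ on
$x^nO$. Any solution with $g(1)=c$ has $g(x^n)=A^nc$, and these
values determine it by linearity and continuity.
$\quad \blacksquare$

\medskip
For $m=1$ and $c=1$ we obtain the analog of the power function
introduced in \cite{K2}. It is the result of substituting
$x+\lambda$ for $x$ in the series $t$:
\begin{equation}\label{power}
u(t,\lambda )=\sum\limits_{n=0}^\infty \xi_n(x+\lambda )^n.
\end{equation}
For $\lambda =[j]$ this substitution underlies Voloch's expansion of
$t^{q^j}$ in hyperderivatives \cite{V}; see
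\cite[Proposition 4.1]{P}.

\begin{teo}[Kochubei]
Let $\lambda \in \K$, $|\lambda |<1$. The function
$u(\cdot ,\lambda )$ is continuous on $O$. It is analytic on $O$
exactly when $\lambda =[j]$ with $j\ge 0$, and $u(t,[j])=t^{q^j}$.
The only other value for which it is locally analytic is
$\lambda =-x$, and $u(t,-x)=0$ for $|t|\le q^{-1}$. Moreover,
\begin{equation}\label{frob}
u(t^{q^k},\lambda )=u(t,\lambda^{q^k}+[k]),\quad t\in O,\ k\ge 0.
\end{equation}
\end{teo}

{\it Proof}. Continuity is part of Lemma 1. Put $a=x+\lambda$ and
$u=u(\cdot ,\lambda )$. Since $t^{q^k}=\sum \xi_nx^{nq^k}$, both
sides of (\ref{frob}) equal $\sum \xi_na^{nq^k}$. If $\lambda =[j]$,
then $a=x^{q^j}$ and $u(t)=t^{q^j}$. If $\lambda =-x$, then
$u(t)=\xi_0$. This function is locally constant and vanishes on $xO$
but not at $1$, so it is locally analytic without being analytic
on $O$.

It remains to show that $\lambda =[j]$ whenever $a\ne 0$ and
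$u(t)=\sum b_nt^n$ on some ball $x^lO$. From $u(xt)=au(t)$ we get
$b_n(x^n-a)=0$ for all $n$. As $u(x^l)=a^l\ne 0$, exactly one $b_n$
is non-zero, and $a=x^n$, $n\ge 1$. Thus
$u(t)=a^{-l}u(x^lt)=b_nt^n$ on $O$, and $b_n=u(1)=1$. Write
$n=p^er$ with $p\nmid r$. Additivity gives
$1+x^n=(1+x)^n=1+rx^{p^e}+\cdots$, whence $r=1$. By $\F$-linearity
$\xi^{p^e}=\xi$ for all $\xi \in \F$, so that $n=q^j$ and
$\lambda =[j]$. $\quad \blacksquare$

\section{SYSTEMS WITH A REGULAR SINGULARITY}

\medskip
We turn to (\ref{sys}). Suppose that $|\pi_0|<1$ and that the series
$P$ has a positive radius of convergence, that is,
$|\pi_j|\le C^{q^j}$ for some $C\ge 1$ and all $j\ge 1$. This covers
the bounded coefficients of \cite{K2}. The eigenvalues of $\pi_0$ are
denoted by $\lambda_1,\ldots ,\lambda_m$.

\begin{teo}[Kochubei]
Assume that
\begin{equation}\label{nonres}
\lambda_i-\lambda_j^{q^k}\ne [k]\quad
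\text{for all $1\le i,j\le m$ and $k\ge 1$}.
\end{equation}
Then there is a series
$$
W(s)=\sum\limits_{k=0}^\infty w_k\tau^k(s),\qquad
w_k\in M_m(\K ),\quad w_0=I_m,
$$
with a positive radius of convergence, such that for every matrix
solution $g$ of $\tau dg=\pi_0g$ the function $u(t)=W(g(t))$ solves
{\rm (\ref{sys})} on a neighbourhood of the origin.
\end{teo}

{\it Proof}. Put $A=xI_m+\pi_0$ and
$\Phi (s)=As+\sum_{j\ge 1}\pi_j\tau^j(s)$. By (\ref{der}), the
equations for $g$ and $u$ are $g(xt)=Ag(t)$ and $u(xt)=\Phi (u(t))$.
Since $g(t)\to 0$ as $t\to 0$, it is enough to find a convergent $W$
with
\begin{equation}\label{lin}
W(As)=\Phi (W(s))
\end{equation}
for small $|s|$. The linear terms in (\ref{lin}) agree, and the
coefficients of $\tau^k(s)$ agree when
\begin{equation}\label{rec}
w_k\tau^k(A)-Aw_k=\sum\limits_{j=1}^k\pi_j\tau^j(w_{k-j}),\quad
k\ge 1.
\end{equation}

The eigenvalues of $A$ are $a_i=x+\lambda_i$, those of $\tau^k(A)$
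are $a_j^{q^k}$, and (\ref{nonres}) says that $a_i\ne a_j^{q^k}$.
Taking $i=j$ shows that $A$ is invertible. The matrix
$\chi (\tau^k(A))$, where $\chi$ is the characteristic polynomial of
$A$, is invertible too. Now the usual argument for Sylvester's
equation applies: $w\tau^k(A)=Aw$ implies
$w\chi (\tau^k(A))=\chi (A)w=0$, so $w=0$. The linear map
$w\mapsto w\tau^k(A)-Aw$ of $M_m(\K )$ is therefore bijective, and
(\ref{rec}) defines $w_1,w_2,\ldots$ in turn.

Let $M=|A^{-1}|$. Since $|A|<1$, we can fix $N\ge 0$ such that
$M|A|^{q^k}<1$ for $k>N$. Choose $R$ so large that
$M|\pi_j|\le R^{q^j-1}$ for all $j\ge 1$, and that
\begin{equation}\label{bound}
|w_k|\le R^{q^k-1}
\end{equation}
for $0\le k\le N$. Then (\ref{bound}) holds for every $k$. Indeed,
let $k>N$ and assume it for smaller indices. For $1\le j\le k$,
$$
M|\pi_j|\,|w_{k-j}|^{q^j}\le R^{q^j-1}R^{q^k-q^j}=R^{q^k-1},
$$
so that (\ref{rec}) gives
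\begin{equation}\label{key}
|w_k|\le M|Aw_k|\le
\max \left( M|A|^{q^k}|w_k|,\ R^{q^k-1}\right) .
\end{equation}
Unless $w_k=0$, the first entry of the maximum is less than $|w_k|$.
This proves (\ref{bound}).

Let $|s|<R^{-1}$. By (\ref{bound}),
$|w_k\tau^k(s)|\le R^{-1}(R|s|)^{q^k}$, so $W(s)$ converges and
$|W(s)|\le |s|$. Also, for $j\ge 1$ and $k\ge 0$,
$$
\left| \pi_j\tau^j\left( w_k\tau^k(s)\right) \right| \le
(MR)^{-1}(R|s|)^{q^{j+k}}\longrightarrow 0,\quad j+k\to \infty .
$$
The double series for $\Phi (W(s))$ may thus be grouped according to
$j+k$, and (\ref{rec}) yields (\ref{lin}). $\quad \blacksquare$

\bigskip
{\it Remarks}. 1). The convergence argument used (\ref{nonres}) only
through the invertibility of $A$. The same is true of the solvability
of (\ref{rec}) for $k>N$, because $w\tau^k(A)=Aw$ gives
$|w|\le M|A|^{q^k}|w|$, that is, $w=0$. So the conclusion of
Theorem 2 persists in resonant cases, provided $-x$ is not an
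eigenvalue of $\pi_0$ and the finitely many equations (\ref{rec})
with $k\le N$ can be solved.

2). Theorem 2 accounts for all solutions near the origin. The map
$W$ is additive and $|W(s)-s|\le (R|s|)^{q-1}|s|$. By the contraction
principle, $W$ is an isometric bijection of each ball
$|s|\le r$, $r<R^{-1}$. If $u$ solves (\ref{sys}) near $0$, then by
(\ref{lin}) the function $g=W^{-1}\circ u$ satisfies (\ref{model}) on
some ball $x^lO$, and $A^{-l}g(x^lt)$ extends it to a solution on
$O$. By Lemma 1,
$$
u(t)=W(t(A)c)
$$
for small $|t|$, with a constant matrix $c$.

3). The bound (\ref{bound}) can be attained. For $m=1$ and
$P(\tau )=\tau$ we have $A=x$, and the proof allows $N=0$,
$R=q^{1/(q-1)}$. The recursion becomes $[k]w_k=w_{k-1}^q$, so $W$ is
the Carlitz exponential, and $|w_k|=R^{q^k-1}$ for all $k$.

\medskip
\begin{thebibliography}{99}
\bibitem{A}
G. W. Anderson, $t$-Motives, {\it Duke Math. J.} {\bf 53} (1986),
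457--502.
\bibitem{D}
V. Dimitrov, Finiteness of local torsion for abelian $t$-modules,
arXiv:1603.03789.
\bibitem{K1}
A. N. Kochubei, Differential equations for $\F$-linear functions,
{\it J. Number Theory} {\bf 83} (2000), 137--154.
\bibitem{K2}
A. N. Kochubei, Differential equations for $\F$-linear functions, II:
Regular singularity, arXiv:math/0211460.
\bibitem{K3}
A. N. Kochubei, Hypergeometric functions and Carlitz differential
equations over function fields, in ``Arithmetic and Geometry Around
Hypergeometric Functions'', Birkh\"auser, Basel, 2007;
arXiv:math/0504007.
\bibitem{LZ}
K.-O. Lindahl and M. Zieve, On hyperbolic fixed points in ultrametric
dynamics, arXiv:1111.2000.
\bibitem{P}
M. A. Papanikolas, Hyperderivative power sums, Vandermonde matrices,
and Carlitz multiplication coefficients, arXiv:1812.09739.
\bibitem{Ro}
M. Rosen, Formal Drinfeld modules, {\it J. Number Theory} {\bf 103}
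(2003), 234--256.
\bibitem{Ru}
M. Ruggiero, Contracting rigid germs in higher dimensions,
arXiv:1109.6803.
\bibitem{V}
J. F. Voloch, Differential operators and interpolation series in
power series fields, {\it J. Number Theory} {\bf 71} (1998),
106--108.
\end{thebibliography}
\end{document}
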